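\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\dP}{\mathbb{P}}
\newcommand{\dQ}{\mathbb{Q}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title[Graph alignment without a hard phase]{Correlation detection in scale-free trees, and graph alignment without a hard phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
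Two correlated Erd\H{o}s--R\'enyi graphs with mean degree $\lambda$ and correlation $s$ can be partially aligned as soon as $\lambda s>1$. The known efficient algorithms also need $s$ to reach the square root of Otter's constant, and the region in between is believed to be computationally hard.

We show that this hard phase disappears when the degrees are heavy-tailed. We consider correlated Chung--Lu graphs and their limiting trees, with branching number $\lambda$. The weight distribution is arbitrary, provided that its variance is finite and its tail is at least as heavy as a power law or a log-normal law. We prove that one-sided tests for correlation in the trees exist if and only if $\lambda s>1$. Partial alignment of the graphs is achieved in time $n^{2+o(1)}$ when $\lambda s>1$, and is information-theoretically impossible otherwise. The power-law exponent may be arbitrarily large and the proportion of hubs arbitrarily small.

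A condition on the tail is needed. For weights of order $\mu$ with a bounded density and a stretched-exponential tail, the threshold for one-sided tests is $s=\mu^{-1/4+o(1)}$, whereas $\lambda s=1$ corresponds to $s\asymp\mu^{-1}$. This answers in the negative a question of Ganassali, Massouli\'e and Semerjian on the universality of Otter's threshold.
\end{abstract}

\maketitle

\section*{Introduction}

Two noisy copies of a network are observed, and the vertex names of one of them have been shuffled. \emph{Graph alignment} is the task of undoing the shuffle. The standard sparse benchmark consists of two Erd\H{o}s--R\'enyi graphs of mean degree $\lambda$ which share a fraction $s$ of their edges. There, a positive fraction of the vertices can be recovered if and only if $\lambda s>1$, that is, if and only if the common edges percolate \cite{GMLimp,DD}.

Efficient algorithms for this model compare the neighborhoods of two candidate vertices. These neighborhoods are close to Galton--Watson trees, which are correlated for a true match and independent for a typical false one. Since false candidates vastly outnumber true ones, what is needed is a \emph{one-sided test}, whose type I error vanishes with the depth while its power does not \cite{GM,GML,PSSZ}. Any such test yields a polynomial-time algorithm for partial alignment \cite{GML}. Ganassali, Massouli\'e and Semerjian located the threshold for these tests in terms of Otter's constant $\alpha\approx0.338$.

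\begin{theorem}[\cite{GMS}]\label{thm:GMS}
For correlated Galton--Watson trees with offspring $\Poi(\lambda)$, there is no one-sided test if $s\le\sqrt\alpha$. If $s>\sqrt\alpha$, there is one for all sufficiently large $\lambda$.
\end{theorem}

The same threshold appears in the other efficient algorithms for sparse graphs \cite{MWXY,MM,CWY}, and low-degree computations suggest that it cannot be crossed \cite{DDL,Li}. The region $1/\lambda<s<\sqrt\alpha$ is therefore regarded as a \emph{hard phase}; see the survey \cite{Mas}. An efficient algorithm reaching the line $\lambda s=1$ is given in \cite{GML} only for $\lambda\le1.178$.

The networks met in applications rarely have Poisson degrees. Their degree distributions are usually fitted by power laws or log-normal laws \cite{CSN}. It is asked in \cite{GMS} whether Otter's threshold keeps a universal role outside the Poisson setting. The guarantees that we know for power-law graphs \cite{BFK,CGL,YXL} concern exponents between $2$ and $3$, where the variance is infinite. They either use correctly matched seeds or identify only vertices of large degree. Information-theoretic questions for sparse inhomogeneous models are studied in \cite{Vas}.

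We prove that \emph{heavy-tailed graphs have no hard phase}. For every power-law or log-normal weight distribution with finite variance, a seedless algorithm running in time $n^{2+o(1)}$ aligns a positive fraction of the vertices whenever any estimator can. In particular $s$ may be an arbitrarily small constant. To our knowledge, no efficient algorithm was known to reach the information-theoretic threshold at small correlation in a locally tree-like model of constant degree. We also show that tree tests do fail in a wide supercritical region when the tail is stretched-exponential. So it is the weight of the tail, and not the mere presence of unbounded or unequal degrees, that closes the gap.

The mechanism is that hubs are identified by the smaller hubs around them. A large degree is a rare feature which survives the noise. Degrees at $J$ different scales give a test with signal-to-noise ratio $\Phi$ of order $J$. A vertex of much larger degree can apply this test to many pairs of its neighbors, which gives a new test with ratio $e^{cs^2\Phi}$. With a heavy tail the required hubs become rarer much more slowly than $\Phi$ grows. After finitely many scales we obtain a test that is so selective that it can be read from far away, along any path of common edges.

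Several ideas come from earlier work. Comparing vertices through the degrees of their neighbors goes back to \cite{DMWX}. Exponential growth of the signal is the mechanism of the high-degree limit in \cite{GMS} and of the iterative algorithm of \cite{DL}, and our quadratic statistic is a variant of the one in \cite{GMS}. Distant witnesses are used for seeded matching in \cite{MX}. The passage from trees to graphs adapts the dangling-tree argument of \cite{GM,GML}, and the impossibility proof for graphs follows the idea of \cite{GMLimp}. What is new is the iteration across degree scales, which removes every condition other than percolation, and the fractional moment bound which shows that light tails do not allow this.

\section{Problem statement, main results}

\subsection{Definitions, notations}

We write $\cX_d$ for the countable set of finite rooted unlabeled trees of depth at most $d$. An element of $\cX_{d+1}$ is a finite multiset of elements of $\cX_d$, namely the subtrees of the children of the root. We abbreviate ``with probability tending to one'' as w.h.p.

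\subsubsection{Weights}

A \emph{weight law} is a probability measure $\nu$ on $(0,\infty)$ with finite second moment. We let $W$ have law $\nu$ and put $\bar w=\dE W$. We let $W^*$ have the size-biased law $w\,\nu(dw)/\bar w$. The \emph{branching number} is
$$\lambda:=\dE W^*=\dE[W^2]/\dE[W].$$

\begin{definition}[Heavy tails]\label{def:heavy}
A weight law is \emph{heavy-tailed} if there is $\gamma\ge1$ such that
\begin{equation}\label{eq:heavy}
\Pr(W\ge x)\ge\exp\left(-(\log x)^\gamma\right)\quad\text{for all large }x.
\end{equation}
\end{definition}

This is only a lower bound, and no regularity is assumed. It holds for all power laws and log-normal laws, and for any mixture giving positive mass to one of them.

\subsubsection{Models of random trees}

Fix a weight law and a correlation $s\in(0,1]$.

\begin{definition}[Colored tree]
Every vertex receives an independent weight distributed as $W^*$, and is \emph{common}, \emph{blue} or \emph{red}. The root is common. A common vertex of weight $w$ has independent numbers $\Poi(sw)$, $\Poi((1-s)w)$ and $\Poi((1-s)w)$ of common, blue and red children. A blue or red vertex of weight $w$ has $\Poi(w)$ children, all of its own color.
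\end{definition}

\begin{definition}[Correlated and null models]
Let $T$ be formed by the common and blue vertices, and $T'$ by the common and red vertices, with labels, colors and weights forgotten. The \emph{correlated model} $\dP_d$ is the law of $(T,T')$ cut at depth $d$. Both its marginals are the Galton--Watson law $\GW_d$ with offspring $\Poi(W^*)$. The \emph{null model} is $\dQ_d:=\GW_d\otimes\GW_d$.
\end{definition}

We drop the index $d$ when it is clear. For $W\equiv\lambda$ these are the models of Theorem \ref{thm:GMS}. We often use the \emph{branching property}: given the first $r$ generations, and the weights in the generations before $r$, the vertices of generation $r$ carry independent subtrees. A common vertex carries a pair of law $\dP$, and a blue or red vertex carries a tree of law $\GW$.

We write $D,D'$ for the degrees of the root in $T,T'$, and $M$ for its number of common children. We write $Z_r$ for the size of generation $r$ in $T$, and $Z_r^*$ for its number of common vertices. The common vertices form a Galton--Watson tree of mean $\lambda s$. Its survival probability $\eta$ is positive if and only if $\lambda s>1$.

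\subsubsection{Models of random graphs}

\begin{definition}[Correlated Chung--Lu graphs]
Let $W_1,\dots,W_n$ be i.i.d.\ of law $\nu$, and set $p_{ij}=\min(W_iW_j/(n\bar w),1/2)$. Given the weights, each pair $\{i,j\}$ is independently a common, blue or red edge with probabilities $sp_{ij}$, $(1-s)p_{ij}$ and $(1-s)p_{ij}$, and is otherwise empty. The graph $G$ consists of the common and blue edges, and $G'$ of the common and red edges. We observe $G$ and $H:=\pi^\star(G')$, where $\pi^\star$ is an independent uniform permutation. The weights are not observed.
\end{definition}

\subsection{Main results}

A \emph{one-sided test} is a sequence of events $S_d\subset\cX_d^2$ such that $\dQ_d(S_d)\to0$ and $\liminf_d\dP_d(S_d)>0$. An event of depth $d$ can be used at any larger depth, so it is enough to construct such events along some sequence of depths.

\begin{theorem}[Negative result]\label{thm:neg}
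Let $\nu$ be any weight law.
\begin{itemize}
\item[$(i)$] If $\dQ_d(S_d)\to0$, then $\limsup_d\dP_d(S_d)\le\eta$. In particular there is no one-sided test when $\lambda s\le1$.
\item[$(ii)$] If $\lambda s\le1$, every estimator $\hat\pi=\hat\pi(G,H)$ satisfies $\dE\,|\{u:\hat\pi(u)=\pi^\star(u)\}|=o(n)$.
\end{itemize}
\end{theorem}

\begin{theorem}[Positive result]\label{thm:pos}
If $\nu$ is heavy-tailed and $\lambda s>1$, there are events $S_d$ such that $\dQ_d(S_d)\to0$ and $\dP_d(S_d)\to\eta$.
\end{theorem}

\begin{theorem}[From trees to graphs]\label{thm:alg}
Let $\nu$ be any weight law, and suppose that a one-sided test exists for $(\nu,s)$. Set $\kappa:=\Pr(\Poi(s\eta W)\ge3)>0$. For every $\eps>0$, there is an algorithm running in time $n^{2+o(1)}$ which outputs a partial map $\hat\pi$ such that, w.h.p., at least $(\kappa-\eps)n$ vertices are matched correctly and at most $n^{2/3}$ are matched incorrectly.
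\end{theorem}

The three theorems together give our main conclusion.

\begin{corollary}[No hard phase]\label{cor:main}
For every heavy-tailed weight law and every $s\in(0,1]$, the following are equivalent:
\begin{itemize}
\item[$(a)$] $\lambda s>1$;
\item[$(b)$] a one-sided test exists for the trees;
\item[$(c)$] some estimator recovers a positive fraction of $\pi^\star$ w.h.p.;
\item[$(d)$] some algorithm running in time $n^{2+o(1)}$ recovers a positive fraction of $\pi^\star$ w.h.p.
\end{itemize}
\end{corollary}

The last theorem shows that $(a)$ does not imply $(b)$ for lighter tails.

\begin{theorem}[Light tails]\label{thm:light}
Suppose that $W\ge1$ and $\dE\exp(W^a)<\infty$ for some $a>0$. Consider the model with weights $\mu W$, whose branching number is $\mu\lambda$. For every $\eps>0$, the following hold when $\mu$ is large enough.
\begin{itemize}
\item[$(i)$] If $s\le\mu^{-1/4-\eps}$, there is no one-sided test.
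\item[$(ii)$] If $W$ has a bounded density and $s\ge\mu^{-1/4+\eps}$, there is a one-sided test.
\end{itemize}
\end{theorem}

\begin{remark}
Figure \ref{fig} compares the three regimes. Otter's threshold is also unstable under small perturbations. Take $\nu=(1-\eps)\delta_{\lambda_0}+\eps\nu'$, where $\nu'$ is a Pareto law on $[\lambda_0,\infty)$ with finite variance. For $\eps=0$, tree tests fail for all $s\le\sqrt\alpha$. For every $\eps>0$, they succeed for all $s>1/\lambda_0$.
\end{remark}

\begin{figure}
\centering
\begin{tikzpicture}[scale=.85]
\draw[->] (0,3.4) -- (6.8,3.4) node[right] {$\log\mu$};
\draw[->] (0,-0.3) -- (0,3.8) node[left] {$\log s$};
\draw (0.4,2.9) -- (6,2.9) node[right] {constant weights: $\sqrt\alpha$};
\draw (0.4,2.9) -- (6,2.15) node[right] {light tail, bounded density: $\mu^{-1/4+o(1)}$};
\draw[very thick] (0.4,2.9) -- (6,-0.1) node[right] {heavy tail: $1/(\mu\lambda)$};
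\node at (1.9,0.7) {impossible};
\end{tikzpicture}
\caption{Thresholds for one-sided tests with weights $\mu W$, for large $\mu$. Below the thick line no estimator aligns a positive fraction of the graphs.}
\label{fig}
\end{figure}

\begin{remark}
The question in \cite{GMS} also mentions subsampled configuration models. In the corresponding tree model, a parent Galton--Watson tree is subsampled twice independently, each edge being kept with probability $s$. If the root has $k$ children in the parent tree and $w:=sk$, then $D,D',M$ are binomial with means $w,w,sw$. The proofs of Theorems \ref{thm:neg}$(i)$ and \ref{thm:pos} use only the branching property and the Chebyshev and Chernoff bounds for these three variables. Both results therefore hold in that model too, when the parent offspring has finite mean $\lambda/s$ and satisfies \eqref{eq:heavy}.
\end{remark}

\begin{remark}
The results have the following limits. The algorithm uses a finite table depending on $(\nu,s,\eps)$, and the constants produced by the proof are far too large for practical use. The fraction $\kappa$ is not claimed to be optimal. Theorem \ref{thm:light}$(i)$, like Theorem \ref{thm:GMS}, concerns tree tests and not all efficient algorithms. Tails lying strictly between \eqref{eq:heavy} and the stretched exponentials are not classified.
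\end{remark}

\section{The impossible phase for trees}

\subsection{Finite common trees, proof of Theorem \ref{thm:neg}$(i)$}

\begin{proof}[Proof of Theorem \ref{thm:neg}$(i)$]
When the common tree is finite, let $\Sigma$ record this tree together with the numbers of blue and red children of each of its vertices. It takes countably many values. Given $\Sigma=\sigma$, the tree $T$ is a function of the subtrees of these blue children, and $T'$ is a function of the subtrees of the red ones. So $T$ and $T'$ are conditionally independent. Each has law $\GW$, so each conditional law is at most $\GW/\Pr(\Sigma=\sigma)$. Hence
$$\Pr\big((T,T')\in S_d,\ \Sigma=\sigma\big)\le\frac{\dQ_d(S_d)}{\Pr(\Sigma=\sigma)}\longrightarrow0 .$$
We sum over $\sigma$ by dominated convergence. The remaining event has probability $\eta$.
\end{proof}

\subsection{Fractional moments, proof of Theorem \ref{thm:light}$(i)$}

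The negative part of Theorem \ref{thm:GMS} is proved by bounding the second moment of the likelihood ratio. We use a moment of order $\theta\in(1,2)$ instead, which is less sensitive to hubs. For finite measures on a countable set, let
$$\cH(P\|Q):=\sum_xP(x)^\theta Q(x)^{1-\theta}.$$
The function $(x,y)\mapsto x^\theta y^{1-\theta}$ is convex and homogeneous of degree one. Therefore
\begin{equation}\label{eq:subadd}
\cH\Big(\int P_\omega\,d\omega\,\Big\|\int Q_\omega\,d\omega\Big)\le\int\cH(P_\omega\|Q_\omega)\,d\omega ,
\end{equation}
and $\cH$ does not increase when the same map is applied to both measures. It is also multiplicative on products and non-increasing in $Q$. For probability measures, Jensen's inequality gives $\cH(P\|Q)\le\sum_xP(x)^2/Q(x)$.

Let $m$ be a finite measure on a countable set, and let $h\ge0$ be a function of two variables such that
\begin{equation}\label{eq:rows}
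r_1(x):=\sum_yh(x,y)m(y)\le\tfrac12,\qquad r_2(y):=\sum_xh(x,y)m(x)\le\tfrac12 .
\end{equation}
Take three independent Poisson processes: pairs $(x,y)$ with intensity $h\,m\otimes m$, left points with intensity $(1-r_1)m$, and right points with intensity $(1-r_2)m$. Let $X$ collect the left points and the first coordinates of the pairs, and let $Y$ collect the right points and the second coordinates. Call $P_{m,h}$ the law of $(X,Y)$. Each marginal is Poisson with intensity $m$, and they are independent under $P_{m,0}$. Norms of $h$ are taken with respect to $m\otimes m$.

\begin{lemma}\label{lem:poisson}
Assume \eqref{eq:rows}. If $h$ takes its values in $[0,1]$, or takes its values in $\{0\}\cup[1,\infty)$, then
$$\log\cH(P_{m,h}\|P_{m,0})\le4\|h\|_\theta^\theta .$$
\end{lemma}

The proof is in Appendix \ref{app:poisson}.

\begin{proof}[Proof of Theorem \ref{thm:light}$(i)$]
Fix $b\in(0,\min(a,1))$ small enough that $(2-b)(\frac14+\eps)>\frac{1+b}2$, and put $\theta=2-b$. We may assume $\mu\ge324$ and $s\le1/6$. We bound $\cH_d:=\cH(\dP_d\|\dQ_d)$ by induction, starting from $\cH_0=1$.

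Let $P_w$ be the law of $(T,T')$ at depth $d+1$ given that the root has weight $w$, and let $Q_w$ be its marginal. For $k\ge1$ let $I_k=[k^2,(k+1)^2)$.

\smallskip
\underline{\emph{Step 1: a fixed weight.}} Let $w,w_1,w_2\ge\mu$ lie in the same interval $I_k$. Put
$$m=\frac w3\,\GW_d,\qquad h=\frac{9s}{w}\,\frac{\dP_d}{\dQ_d}.$$
Then $r_1=r_2=3s\le\frac12$ and $\|h\|_\theta^\theta\le9w^bs^\theta\cH_d$. The law $P_w$ is the superposition of three independent pairs of processes, with laws
$$P_{m,h\one_{h<1}},\qquad P_{m,h\one_{h\ge1}},\qquad P_{m,0}.$$
The law $Q_{w_1}\otimes Q_{w_2}$ is the superposition of two copies of $P_{m,0}$ and of a pair of independent processes with intensities $(w_i-2w/3)\GW_d$, $i=1,2$.

We apply Lemma \ref{lem:poisson} to the first two components. For the third, the second moment of the likelihood ratio between Poisson processes of intensities $u\,\GW_d$ and $u'\,\GW_d$ equals $\exp((u-u')^2/u')$. Here $|u-u'|=|w-w_i|\le3\sqrt w$ and $u'\ge w/6$, so each of the two sides contributes at most $e^{54}$. Thus
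\begin{equation}\label{eq:fixedw}
\cH(P_w\|Q_{w_1}\otimes Q_{w_2})\le e^{108}\exp\big(36\,w^bs^\theta\cH_d\big).
\end{equation}

\underline{\emph{Step 2: averaging over the weight.}} Let $\rho_k=\Pr(\mu W^*\in I_k)$, and ignore the indices with $\rho_k=0$. Let $P^{(k)}$ and $Q^{(k)}$ be the averages of $P_w$ and $Q_w$ given $\mu W^*\in I_k$. Then
$$\dP_{d+1}=\sum_k\rho_kP^{(k)},\qquad\dQ_{d+1}\ge\sum_k\rho_k^2\,Q^{(k)}\otimes Q^{(k)}.$$
We use \eqref{eq:subadd} first for the sum over $k$, and then for the average over $(w,w_1,w_2)$. With \eqref{eq:fixedw} this gives
$$\cH_{d+1}\le e^{108}\sum_k\rho_k^{\,b}\exp\big(36\,(k+1)^{2b}s^\theta\cH_d\big).$$

For $j\ge0$, there are at most $2\sqrt\mu$ indices $k$ with $j\mu\le k^2<(j+1)\mu$. They satisfy $(k+1)^2\le4(j+1)\mu$, and their total mass is at most $\Pr(W^*\ge j)$. Suppose that $144\,\mu^bs^\theta\cH_d\le1$. H\"older's inequality within each group then yields
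$$\cH_{d+1}\le K\mu^{(1-b)/2},\qquad K:=2e^{108}\sum_{j\ge0}\Pr(W^*\ge j)^b\,e^{(j+1)^b}.$$
The constant $K$ is finite because $b<a$, and it does not depend on $\mu$. By the choice of $b$, we have $144K\mu^{(1+b)/2}s^{2-b}\le1$ for large $\mu$. The induction therefore closes, and $\sup_d\cH_d<\infty$. Finally $\dP_d(S)\le\cH_d^{1/\theta}\,\dQ_d(S)^{1-1/\theta}$ for every event $S$, which excludes one-sided tests.
\end{proof}

\section{Heavy tails: positive result when $\lambda s>1$}

\subsection{Testing at a vertex of large degree}

\begin{definition}
A \emph{$(p,q)$-kernel} of depth $d$ is a function $h:\cX_d^2\to[0,1]$ such that $\dE_{\dP}[h]\ge p>0$ and $\dE_{\dQ}[h^2]\le q$. Its \emph{ratio} is $\Phi:=p^2/q$.
\end{definition}

The next lemma holds for every weight law. It says that a hub exponentiates the ratio, and that the degree it needs is only polynomial in $1/q$. Set $C_0:=2^{16}$.

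\begin{lemma}\label{lem:hub}
Suppose that there is a $(p,q)$-kernel of depth $d$ with $s^2\Phi\ge C_0$. Then there is an event $S\subset\cX_{d+1}^2$ such that
\begin{itemize}
\item[$(i)$] $\dQ(S\mid D,D')\le\exp(-s^2\Phi/C_0)$;
\item[$(ii)$] in the correlated model, $S$ has probability at least $3/4$ given that the root has weight $w$, for every $w\ge q^{-2}$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:hub}]
Center $h$ in both variables with respect to $\GW_d$:
$$\bar h(x,y):=h(x,y)-\dE_{x'}h(x',y)-\dE_{y'}h(x,y')+\dE_{\dQ}h .$$
Then $|\bar h|\le2$ and $\dE_{\dQ}\bar h^2\le q$. Since $\dP$ and $\dQ$ have the same marginals,
$$\dE_{\dP}\bar h=\dE_{\dP}h-\dE_{\dQ}h\ge p-\sqrt q\ge p/2 .$$
Let $x_1,\dots,x_D$ and $y_1,\dots,y_{D'}$ be the subtrees of the children of the two roots. For $D\ge1$ define
$$\xi:=\frac{2^{-11}sp}{qD},\qquad U:=\sum_{i\le D}\sum_{j\le D'}\bar h(x_i,y_j),\qquad\Lambda:=\sum_y\GW_d(y)\exp\Big(\xi\sum_{i\le D}\bar h(x_i,y)\Big),$$
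and let
$$S:=\{D\ge1,\ \ \xi U-D'\log\Lambda\ge s^2\Phi/C_0\}.$$

\underline{\emph{Point $(i)$.}} Under $\dQ$, given the first tree and $D'$, the $y_j$ are i.i.d.\ of law $\GW_d$. Hence $e^{\xi U}\Lambda^{-D'}$ has conditional mean one, and Markov's inequality applies.

\underline{\emph{Point $(ii)$.}} As $q\le1$, we have $sw\ge swp^2\ge s^2p^2/q\ge C_0$. By Chebyshev's inequality, except with probability $12/C_0$,
\begin{equation}\label{eq:degrees}
D,D'\in[w/2,2w]\quad\text{and}\quad M\ge sw/2 .
\end{equation}
Condition on values of $(M,D,D')$ satisfying \eqref{eq:degrees}, and number the common children first. The pairs $(x_i,y_i)$, $i\le M$, and the remaining subtrees are independent.

The $M$ terms of $U$ with $i=j\le M$ have mean at least $p/2$ and variance at most $4$. Every other term involves two different children, and has mean zero when either of them is held fixed. Such a term is thus uncorrelated with all other terms, except possibly the term with $i$ and $j$ exchanged when $i,j\le M$. Consequently
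$$\dE U\ge Mp/2,\qquad\operatorname{Var}U\le4M+2qDD'.$$
It follows that
$$\Pr(U<Mp/4)\le\frac{128}{swp^2}+\frac{512}{s^2\Phi}\le\frac{640}{C_0}.$$
Outside this event $U\ge sDp/16$, so that $\xi U\ge2^{-15}s^2\Phi$.

We now bound $\Lambda$. Since $D\ge w/2\ge q^{-2}/2$, we have $D\xi^2\le2^{-21}$. Put $v(y)=\dE_x\bar h(x,y)^2\le4$. The $x_i$ are i.i.d.\ of law $\GW_d$, and $e^u\le1+u+u^2$ for $|u|\le1$. Hence
$$\dE\Lambda\le\dE_y\big(1+\xi^2v(y)\big)^D\le1+2D\xi^2\,\dE_yv(y)\le1+2D\xi^2q .$$
Also $\Lambda\ge1$ by Jensen's inequality. Markov's inequality applied to $\Lambda-1$ shows that, except with probability $1/8$,
$$D'\log\Lambda\le16DD'\xi^2q=2^{-18}\,\frac{D'}{D}\,s^2\Phi\le2^{-16}s^2\Phi .$$
So $S$ holds except with probability $1/8+652/C_0<1/4$.
\end{proof}

\subsection{Iterating across scales}

In this subsection $\nu$ is heavy-tailed. Put $\bar F(x)=\Pr(W^*\ge x)$. For $x\ge\bar w$ we have $\bar F(x)\ge\Pr(W\ge x)$, so $\bar F$ also satisfies \eqref{eq:heavy}. We first find, at every scale, a degree threshold on which the two trees tend to agree.

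\begin{lemma}\label{lem:scale}
For every large enough $z$ there are $x,y\in[z,2z]$ such that, with $\rho:=\bar F(y)$,
$$\Pr(D\ge x)\le3\rho\qquad\text{and}\qquad\Pr(\Poi(w)<x)\le1/16\quad\text{for all }w\ge y .$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:scale}]
Let $y_k=z+kz^{2/3}$ for $0\le k\le z^{1/3}$. If $\bar F(y_{k+2})<\frac12\bar F(y_k)$ for every $k$, then $\bar F(2z)\le2^{-(z^{1/3}-3)/2}$, which contradicts \eqref{eq:heavy}. So we can choose $k$ with $\bar F(y_k)\le2\bar F(y_{k+2})$. Take $x=y_{k+1}$ and $y=y_{k+2}$.

By the Chernoff bound, both $\Pr(\Poi(w)\ge x)$ for $w\le y_k$ and $\Pr(\Poi(w)<x)$ for $w\ge y$ are at most $e^{-z^{1/3}/4}$. For large $z$, this is smaller than both $1/16$ and $\rho$, again by \eqref{eq:heavy}. In particular $\Pr(D\ge x)\le\bar F(y_k)+\rho\le3\rho$.
\end{proof}

The following proposition is the core of the paper. It holds for every $s>0$, whether or not $\lambda s>1$.

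\begin{proposition}\label{prop:witness}
Let $\nu$ be heavy-tailed. For every $K\ge1$ there are $p\in(0,1/K)$, a depth $d$ and an event $S\subset\cX_d^2$ such that
$$\dP(S)\ge p\qquad\text{and}\qquad\dQ(S)\le p^K .$$
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:witness}]
\underline{\emph{Step 1: kernels of arbitrarily large ratio.}} Fix $J\ge1$. Apply Lemma \ref{lem:scale} at $J$ scales, far enough apart that the resulting masses satisfy $\rho_{j+1}\le\rho_j/2$. Let $x_1,\dots,x_J$ be the corresponding thresholds, and set
$$h:=\frac{\rho_J}2\sum_{j=1}^J\frac1{\rho_j}\,\one\{D\ge x_j,\ D'\ge x_j\}\in[0,1].$$
Under $\dP$, the $j$-th event has probability at least $\frac78\rho_j$. Under $\dQ$, the $i$-th and $j$-th events hold together with probability at most $9\rho_{\max(i,j)}^2$. Hence
$$\dE_{\dP}h\ge\frac7{16}J\rho_J,\qquad\dE_{\dQ}h^2\le\frac{9\rho_J^2}4\sum_{i,j}2^{-|i-j|}\le\frac{27}4J\rho_J^2 .$$
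This is a $(p_0,q_0)$-kernel with ratio $\Phi_0\ge J/36$.

\smallskip
\underline{\emph{Step 2: moving to the next scale.}} Suppose that we have a $(p_t,q_t)$-kernel whose ratio $\Phi_t$ exceeds a large constant depending on $(\nu,s)$. Let $S$ be given by Lemma \ref{lem:hub}. Apply Lemma \ref{lem:scale} at the scale $z=q_t^{-2}$, which is large because $z\ge\Phi_t^2$. Consider
$$S':=S\cap\{D\ge x,\ D'\ge x\}.$$
Restricting to root weights $w\ge y$ gives $\dP(S')\ge(\frac34-\frac18)\rho\ge\rho/2$. Conditioning on the degrees gives $\dQ(S')\le9\rho^2e^{-s^2\Phi_t/C_0}$. So the indicator of $S'$ is a $(p_{t+1},q_{t+1})$-kernel with
$$p_{t+1}=\frac\rho2,\qquad q_{t+1}=9\rho^2e^{-s^2\Phi_t/C_0},\qquad\Phi_{t+1}=\frac1{36}\,e^{s^2\Phi_t/C_0}.$$
The rarity $\rho$ of the hub has cancelled from the ratio.

\smallskip
\underline{\emph{Step 3: the ratio outgrows the rarity.}} Write $A_t=\log(1/p_t)$ and $B_t=\log\Phi_t$. If $J$ is large enough, Step 2 can be repeated indefinitely, and
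\begin{equation}\label{eq:B}
B_{t+1}\ge e^{B_t/2}\ge B_t+1 .
\end{equation}
In Step 2 we have $\log z=4A_t+2B_t$ and $\rho\ge\exp(-(\log2z)^\gamma)$. Therefore
\begin{equation}\label{eq:A}
A_{t+1}\le\big(12\max(A_t,B_t)\big)^\gamma .
\end{equation}
Suppose that $A_t>B_t$ for all large $t$. Then \eqref{eq:A} shows that $\log A_t$ grows at most exponentially in $t$, while \eqref{eq:B} shows that $\log B_t$ grows faster than any exponential. This is a contradiction. So $A_t\le B_t$ for infinitely many $t$, and along these indices
$$A_{t+1}/B_{t+1}\le(12B_t)^\gamma e^{-B_t/2}\longrightarrow0 .$$
For such a $t$ large enough, $q_{t+1}\le e^{-B_{t+1}}\le p_{t+1}^K$. Moreover $p_{t+1}\le\bar F(\Phi_t^2)\to0$.
\end{proof}

\subsection{Propagating along common paths, proof of Theorem \ref{thm:pos}}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Fix $\zeta\in(1,\lambda s)$. By the Seneta--Heyde theorem \cite{AN}, $(Z_r^*)^{1/r}\to\lambda s$ almost surely on survival. Hence $\Pr(Z_r^*\ge\zeta^r)\to\eta$.

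Take $p$ and $S$ from Proposition \ref{prop:witness}, and set $r=\lceil2\log(1/p)/\log\zeta\rceil$. Let $S^+$ be the event that some vertex of generation $r$ in $T$ and some vertex of generation $r$ in $T'$ carry a pair of subtrees belonging to $S$. A first moment bound gives
$$\dQ(S^+)\le\lambda^{2r}p^K\le\lambda^2\,p^{K-4\log\lambda/\log\zeta}.$$
The common vertices of generation $r$ carry independent pairs of law $\dP$, so
$$\dP(S^+)\ge\Pr(Z_r^*\ge\zeta^r)\,\big(1-e^{-\zeta^rp}\big)\ge\Pr(Z_r^*\ge\zeta^r)\,\big(1-e^{-1/p}\big).$$
As $K\to\infty$, the first bound tends to $0$ and the second to $\eta$. By Theorem \ref{thm:neg}$(i)$, the power then converges to $\eta$.
\end{proof}

\subsection{Reducing the type I error, proof of Theorem \ref{thm:light}$(ii)$}

We return to an arbitrary weight law. Fix integers $r,N\ge1$ and an event $S_0\subset\cX_{d_0}^2$. Define $S_{j+1}\subset\cX_{d_0+(j+1)r}^2$ recursively by two requirements:
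\begin{itemize}
\item generation $r$ has at most $N$ vertices in each tree;
\item it contains vertices $v_1\ne v_2$ in the first tree and $v_1'\ne v_2'$ in the second such that, for $i=1,2$, the subtrees of $v_i$ and $v_i'$ form a pair in $S_j$.
\end{itemize}

\begin{lemma}\label{lem:boost}
Let $0<\beta\le\beta'$, and assume that
$$\Pr\big(\Bin(Z_r^*,\beta)\ge2\big)-2\Pr(Z_r>N)\ge\beta',\qquad\dP(S_0)\ge\beta,\qquad\dQ(S_0)\le e^{-1}N^{-4}.$$
Then $\dP(S_j)\ge\beta'$ and $\dQ(S_j)\le\exp(-2^j)$ for all $j\ge1$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:boost}]
If $\dP(S_j)\ge\beta$, looking only at common vertices shows that $\dP(S_{j+1})\ge\beta'\ge\beta$. Under $\dQ$, condition on the first $r$ generations. There are at most $N^4$ choices of the four vertices, and their subtrees are independent. Thus $N^4\dQ(S_{j+1})\le(N^4\dQ(S_j))^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:light}$(ii)$]
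Let $h$ be the indicator of $\{D\le K\mu,\ |D-D'|\le K\sqrt\mu\}$. In the correlated model, $\dE D=\mu\lambda$ and $\dE(D-D')^2\le2\mu\lambda$. So $\dE_{\dP}h\ge1/2$ for a large constant $K$. If $f$ is the density of $W$, then
$$\Pr(D'=k)=\int e^{-\mu x}\frac{(\mu x)^k}{k!}\,\frac{xf(x)}{\bar w}\,dx\le\frac{(k+1)\|f\|_\infty}{\bar w\mu^2}.$$
Hence $h$ is a $(1/2,K'\mu^{-1/2})$-kernel for some constant $K'\ge1$, and $s^2\Phi\ge\mu^{2\eps}/(4K')$.

All weights are at least $\mu\ge q^{-2}$. Lemma \ref{lem:hub} thus gives an event $S_0$ with $\dP(S_0)\ge3/4$ and $\dQ(S_0)\le\exp(-c\mu^{2\eps})$, where $c>0$ does not depend on $\mu$. For large $\mu$, Lemma \ref{lem:boost} applies with $r=1$, $N=\lceil\mu^2\rceil$ and $\beta=\beta'=1/2$.
\end{proof}

\section{From trees to graphs}

\subsection{Local comparison}

In the analysis we identify $H$ with $G'$. Put $N_n=\exp(\sqrt{\log n})$. Since $\dE W^2<\infty$, the event
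$$\cW:=\Big\{\max_iW_i\le\sqrt{n\bar w/2},\quad\Big|\sum_iW_i-n\bar w\Big|\le n^{2/3},\quad\sum_iW_i^2\le2n\,\dE W^2\Big\}$$
holds w.h.p. On $\cW$ we have $p_{ij}=W_iW_j/(n\bar w)$ for all pairs.

Give a vertex one of the three colors. Its \emph{exploration} to depth $R$ is the colored tree grown from it by the following rules, in which the parent of a vertex is always excluded. The children of a common vertex are its neighbors in $G\cup G'$, each with the color of the connecting edge. The children of a blue vertex are its neighbors in $G$, and are blue. The children of a red vertex are its neighbors in $G'$, and are red. Children of the same color are put in a uniformly random order.

Two explorations are \emph{proper} if together they reach no vertex twice. We write $\hat P$ for the law of the colored tree cut at depth $R$, with weights forgotten, when the root has the prescribed color and has weight distributed as $W$ rather than $W^*$.

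\begin{lemma}\label{lem:local}
Let $R=O(\log\log n)$.
\begin{itemize}
\item[$(i)$] Delete at most two given vertices, and explore from two other given vertices. Uniformly over colored trees $\tau_1,\tau_2$ with at most $N_n$ vertices each,
$$\Pr(\cW,\text{ the explorations are proper and have shapes }\tau_1,\tau_2)\le(1+o(1))\,\hat P(\tau_1)\hat P(\tau_2).$$
\item[$(ii)$] W.h.p.\ there are at most $n^{2/3}$ vertices whose ball of radius $R$ in $G\cup G'$ contains a cycle.
\item[$(iii)$] The balls of radius $R$ in $G\cup G'$ around two given vertices are w.h.p.\ disjoint trees with at most $N_n$ vertices. The joint law of their explorations is within $o(1)$ of $\hat P\otimes\hat P$ in total variation.
\end{itemize}
\end{lemma}

The proof is in Appendix \ref{app:local}. By $(iii)$ and Chebyshev's inequality, the proportion of vertices whose exploration belongs to a given set differs from the $\hat P$-probability of that set by $o(1)$ in probability.

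\subsection{The algorithm, proof of Theorem \ref{thm:alg}}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
\underline{\emph{Step 1: the test.}} By Theorem \ref{thm:neg}$(i)$ we have $\eta>0$. Choose $\beta'\in(0,\eta)$ such that $\Pr(\Poi(s\beta'W)\ge3)\ge\kappa-\eps/2$. Choose $\beta\in(0,\beta']$ smaller than the limiting power of the given one-sided test. Since $Z_r^*\to\infty$ on survival, we can fix $r$ and then $N$ so that the first hypothesis of Lemma \ref{lem:boost} holds.

The one-sided test provides an event $S_0$ satisfying the other two hypotheses. We may take $S_0$ finite, because $\cX_{d_0}$ is countable. None of these choices depends on $n$.

Let $S:=S_j$ with $j=\lceil\log_2(5\log n)\rceil$. It has depth $d=O(\log\log n)$, and
$$\dP(S)\ge\beta',\qquad\dQ(S)\le n^{-5}.$$
Membership in $S$ is decided by dynamic programming over pairs of vertices, in time polynomial in the sizes of the two trees.

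\smallskip
\underline{\emph{Step 2: the algorithm.}} Call a vertex of $G$ or $H$ \emph{admissible} if its ball of radius $d+1$ in that graph is a tree with at most $N_n$ vertices. Each of its neighbors then carries a subtree in $\cX_d$.

Accept a pair $(u,u')$ of admissible vertices of $G$ and $H$ if there are three distinct neighbors $v_1,v_2,v_3$ of $u$, and three distinct neighbors $v_1',v_2',v_3'$ of $u'$, whose subtrees satisfy $(t_i,t_i')\in S$ for $i=1,2,3$. Set $\hat\pi(u)=u'$ if $u'$ is the only vertex accepted with $u$. The running time is $n^2N_n^{O(1)}=n^{2+o(1)}$.

\smallskip
\underline{\emph{Step 3: disjoint subtrees do not pass the test.}} Call four distinct vertices $(u,v,u',v')$ \emph{bad} if, after deleting $u$ and $u'$, the blue exploration from $v$ and the red exploration from $v'$ to depth $d$ are proper, have at most $N_n$ vertices each, and form a pair in $S$.

Put $m_k=\dE[W^ke^{-W}]$. If a blue or red root has $k$ children, replacing its weight $W^*$ by $W$ multiplies the probability of the tree by $\bar w\,m_k/m_{k+1}$. This is at most $\bar w\,m_0/m_1$, since $(m_k)$ is log-convex. By Lemma \ref{lem:local}$(i)$, the expected number of bad quadruples on $\cW$ is $O(n^4\dQ(S))=o(1)$. So w.h.p.\ there is none.

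\smallskip
\underline{\emph{Step 4: false pairs.}} Let $u$ be a vertex whose ball of radius $3d+3$ in $G\cup G'$ is a tree, and suppose that $(u,u')$ is accepted with $u'\ne u$. We claim that $\{u\}\cup t_i$ and $\{u'\}\cup t_i'$ are disjoint for some $i$.

This is clear if $u$ and $u'$ are at distance more than $2d+2$ in $G\cup G'$. Otherwise all six subtrees lie in the ball around $u$. The path from $u$ to $u'$ in that ball contains at most one of the $v_i$ and at most one of the $v_i'$. Take an index $i$ for which it contains neither. Deleting the edges of the path separates $\{u\}\cup t_i$ from $\{u'\}\cup t_i'$, which proves the claim.

The quadruple $(u,v_i,u',v_i')$ is then bad. By Step 3 and Lemma \ref{lem:local}$(ii)$, w.h.p.\ at most $n^{2/3}$ vertices $u$ are accepted with a false partner.

\smallskip
\underline{\emph{Step 5: true pairs.}} Under $\hat P$, the number of common children of the root whose pair of subtrees lies in $S$ has law $\Poi(sW\dP(S))$. By Lemma \ref{lem:local}$(iii)$, w.h.p.\ at least $(\kappa-\eps/2-o(1))n$ vertices $u$ have three such children, and have a ball of radius $d+1$ in $G\cup G'$ which is a tree with at most $N_n$ vertices. For these vertices, the pair $(u,u)$ is accepted. By Step 4, all but $n^{2/3}$ of them have no other partner.
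\end{proof}

\subsection{Exchanging components, proof of Theorem \ref{thm:neg}$(ii)$}

\begin{proof}[Proof of Theorem \ref{thm:neg}$(ii)$]
We may assume that the estimator is deterministic. Fix $\eps>0$ and a vertex $u$. We bound $\Pr(\hat\pi(u)=\pi^\star(u))$ uniformly in $u$. Let $\cC$ be the component of $u$ in the graph of common edges.

\smallskip
\underline{\emph{Step 1: a likely event.}} Since $\lambda s\le1$, the common tree is almost surely finite. By Lemma \ref{lem:local}$(iii)$, there is a constant $R$ such that, with probability at least $1-\eps$ for large $n$, the component $\cC$ is a tree with at most $R$ vertices and at most $R$ red edges touch it.

Call a component of $G\cup G'$ \emph{clean} if all its edges are common. By the same lemma there is $c>0$ such that, w.h.p., every tree with at most $R$ vertices appears as at least $3cn$ clean components.

Choose $K$ with $\Pr(W\notin[1/K,K])\le\min(c,\eps/R)$. Then w.h.p., for each of these trees, at least $cn$ clean copies other than $\cC$ have all their weights in $[1/K,K]$. By exchangeability, the probability that $\cC$ has at most $R$ vertices and contains a weight outside $[1/K,K]$ is at most $\eps$.

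Let $\mathcal A$ be the event that $\cW$ holds, that $\cC$ is as described with all its weights in $[1/K,K]$, and that these $cn$ copies of $\cC$ exist. Then $\Pr(\mathcal A)\ge1-3\eps$ for large $n$.

\smallskip
\underline{\emph{Step 2: switching.}} Condition on the weights. Let $\omega=(G,G',\pi^\star)$ be a configuration in $\mathcal A$ with $\hat\pi(u)=\pi^\star(u)$. For each of the copies $\cC'$, let $\sigma$ be the involution which exchanges $\cC$ and $\cC'$ along an isomorphism and fixes all other vertices. Define
$$\omega':=(G,\ \sigma(G'),\ \pi^\star\circ\sigma).$$
It produces the same observation $(G,H)$ as $\omega$.

Since $\cC'$ is clean, the common and blue edges of $\omega'$ are those of $\omega$. The only change is that each red edge $e$ touching $\cC$ moves to the previously empty pair $\sigma(e)$. We have $p_{\sigma(e)}/p_e\ge K^{-4}$, and $1-(2-s)p_e\ge1/2$ for large $n$. Thus
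$$\Pr(\omega')\ge(2K^4)^{-R}\Pr(\omega).$$

Conversely, $\omega'$ determines the vertex $\sigma(u)$: it is the preimage of $\hat\pi(u)$ under the permutation of $\omega'$. So $\omega'$ determines $\cC$ and $\cC'$, and it arises in at most $R!$ ways. Summing over $\omega$ and $\cC'$,
$$cn\,(2K^4)^{-R}\,\Pr\big(\mathcal A,\ \hat\pi(u)=\pi^\star(u)\big)\le R!\,.$$
Hence $\Pr(\hat\pi(u)=\pi^\star(u))\le3\eps+O(1/n)$, and $\eps$ is arbitrary.
\end{proof}

\appendix
\section{Postponed proofs}

\subsection{Proof of Lemma \ref{lem:poisson}}\label{app:poisson}

\begin{proof}
We also view $h$ as an integral operator on $L^2(m)$. By \eqref{eq:rows} and Schur's test, its operator norm is at most $1/2$. Let $L$ be the density of $P_{m,h}$ with respect to $P_{m,0}$. Expectations below are under $P_{m,h}$, so that $\cH=\dE[L^{\theta-1}]$.

\smallskip
\underline{\emph{First case: $h\le1$.}} We use the diagonalization which underlies \cite{GMS}. For bounded $f$, put $e_f(X)=e^{-\int f\,dm}\prod_{x\in X}(1+f(x))$. The generating functional of Poisson processes gives
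$$\dE\big[e_f(X)\,e_{f'}(Y)\big]=\exp\langle f,hf'\rangle .$$
The Wiener--It\^o isomorphism \cite[Chapter 18]{LP} identifies the square-integrable functions of a Poisson process of intensity $m$ with the symmetric Fock space over $L^2(m)$. It sends $e_f$ to $\bigoplus_kf^{\otimes k}/\sqrt{k!}$, and these vectors span a dense subspace.

The last display therefore says that the operator with kernel $L$ acts as $h^{\otimes k}$ on symmetric $k$-tensors. If $\sigma_1,\sigma_2,\dots\le1/2$ are the singular values of $h$, its squared Hilbert--Schmidt norm is $\prod_j(1-\sigma_j^2)^{-1}$. This is the second moment of $L$ under $P_{m,0}$. Hence
$$\log\cH\le-\sum_j\log(1-\sigma_j^2)\le\tfrac43\|h\|_2^2\le\tfrac43\|h\|_\theta^\theta .$$

\underline{\emph{Second case: $h\in\{0\}\cup[1,\infty)$.}} Summing over the partial matchings $\mathcal M$ between $X$ and $Y$ which could be the set of pairs,
$$L=e^{\|h\|_1}\sum_{\mathcal M}\ \prod_{(x,y)\in\mathcal M}h(x,y)\prod_{x\text{ unmatched}}(1-r_1(x))\prod_{y\text{ unmatched}}(1-r_2(y)).$$
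Let $g=h^{\theta-1}$, so that $g\le h$. The map $u\mapsto u^{\theta-1}$ is subadditive, and therefore
$$L^{\theta-1}\le e^{\|h\|_1}\sum_{\mathcal M}\prod_{(x,y)\in\mathcal M}g(x,y).$$

We compute the mean of the sum with Mecke's formula \cite[Chapter 4]{LP}. Given $k$ distinct points of $X$ and $k$ distinct points of $Y$, we distinguish according to which of them come from the same pair. This gives
$$\dE\sum_{\mathcal M}\prod_{\mathcal M}g=\sum_{k\ge0}\frac1{k!}\sum_{\varphi}\int\prod_{i=1}^kg(x_i,y_i)\prod_{i\in\operatorname{dom}\varphi}h(x_{\varphi(i)},y_i)\ dm^{\otimes2k},$$
where $\varphi$ ranges over the partial injections of $\{1,\dots,k\}$ into itself. Each $\varphi$ splits into paths and cycles. By the exponential formula, the logarithm of the right-hand side equals
$$\sum_{\ell\ge1}\big\langle1,g(h^*g)^{\ell-1}1\big\rangle+\sum_{\ell\ge1}\frac1\ell\operatorname{tr}\big((gh^*)^\ell\big).$$

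By \eqref{eq:rows}, the $\ell$-th path term is at most $4^{1-\ell}\|h\|_1$. The first cycle term equals $\|h\|_\theta^\theta$. For $\ell\ge2$, we bound two factors $g$ in Hilbert--Schmidt norm and all other factors in operator norm. The trace is then at most $4^{1-\ell}\|g\|_2^2$. Since $h\ge1$ on its support, both $\|h\|_1$ and $\|g\|_2^2$ are at most $\|h\|_\theta^\theta$. Altogether,
$$\log\cH\le\big(1+\tfrac43+1+\tfrac16\big)\|h\|_\theta^\theta\le4\|h\|_\theta^\theta .\qedhere$$
\end{proof}

\subsection{Proof of Lemma \ref{lem:local}}\label{app:local}

\begin{proof}
\underline{\emph{Point $(i)$.}} Assign distinct labels to the non-root vertices of $\tau_1$ and $\tau_2$. Each such vertex has at most $n$ choices. Given the weights, and on $\cW$, the probability that the explorations equal this labeled forest is at most
$$\prod_{\text{edges }xy}\frac{c_{xy}W_xW_y}{n\bar w}\ \prod_{x\text{ of depth}<R}\Big(\frac1{k_x!}\prod_{y\text{ outside}}(1-c_xp_{xy})\Big).$$
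Here $y$ ranges over the vertices that are neither deleted nor in the forest, and $k_x!$ is the product of the factorials of the numbers of children of $x$ of each color. If the parent $x$ is common, then $c_x=2-s$, and $c_{xy}$ is $s$ or $1-s$ according to the color of the child. Otherwise $c_x=c_{xy}=1$.

On $\cW$, the outside vertices have total weight at least $(1-\eps_n)n\bar w$, where $\eps_n=n^{-1/4}$. So the product over $y$ is at most $\exp(-(1-\eps_n)c_xW_x)$. We now drop the event $\cW$, average over the independent weights of the labeled vertices, and sum over the labels. The factor $W_y/\bar w$ on the edge leading to a child $y$ turns its weight into a copy of $W^*$.

We obtain the formula for $\hat P(\tau_1)\hat P(\tau_2)$, except that each factor $\dE[V^ke^{-cV}]$ is replaced by $\dE[V^ke^{-(1-\eps_n)cV}]$. Here $V$ is $W$ or $W^*$, $c\in[1,2]$ and $k\le N_n$. Splitting according to whether $V\le n^{1/8}$,
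$$\dE\big[V^ke^{-(1-\eps_n)cV}\big]\le e^{2n^{-1/8}}\,\dE\big[V^ke^{-cV}\big]+e^{-n^{1/8}/4}.$$
Since $\dE[V^ke^{-cV}]\ge e^{-O(N_n)}$, the ratio of the two expectations is at most $1+3n^{-1/8}$ for large $n$. There are at most $2N_n$ factors, and $N_nn^{-1/8}\to0$.

\smallskip
\underline{\emph{Point $(ii)$.}} Condition on weights satisfying $\cW$. The expected number of copies of a fixed graph in $G\cup G'$ is at most
$$(2/n\bar w)^{\#\text{edges}}\prod_x\sum_iW_i^{\deg x},$$
where $x$ ranges over its vertices. The sums $\sum_iW_i$ and $\sum_iW_i^2$ are $O(n)$, and $\sum_iW_i^3=O(n^{3/2})$.

If the ball around $u$ contains a cycle, then $u$ is the free end of a path, possibly of length zero, attached to a cycle, with $\ell\le3R+1$ edges in total. This graph has $\ell$ vertices, of which at most one has degree three. The expected number of such $u$ is thus at most $\sum_{\ell\le3R+1}\ell\,C^\ell\sqrt n=n^{1/2+o(1)}$, for a constant $C$. We conclude by Markov's inequality.

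\smallskip
\underline{\emph{Point $(iii)$.}} The same bound shows that, on $\cW$, the expected number of paths of length $\ell\ge1$ is at most $C^\ell n$. By exchangeability, a given ball of radius $R$ has expected size at most $(\log n)^{O(1)}=o(N_n)$ on $\cW$, and two given balls meet with probability $n^{-1+o(1)}$. By the proof of $(ii)$, each contains a cycle with probability $o(1)$. This proves the first assertion.

In particular, the events in $(i)$ have total probability $1-o(1)$. Each has probability at most $1+o(1)$ times its mass under the probability measure $\hat P\otimes\hat P$. The total variation distance therefore tends to zero.
\end{proof}

\end{document}
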